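\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate}

\def\pa{\partial^\alpha}
\def\nd{\noindent}
\def\R{\mathbb R}
\def\ep{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}
\numberwithin{equation}{section}

\begin{document}

\title{\bf A Short Proof of Gain of Regularity\\ for the KP-I Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Levandosky, Sep\'ulveda and Vera Villagr\'an showed that a solution of the KP-I
equation whose $L$-th $x$-derivative decays sufficiently as $x\to+\infty$ gains $L$ further
$x$-derivatives, along with a range of mixed derivatives. We give a short, self-contained proof
of their theorem, with the same weights and the same range. The argument works directly on the
given solution. It needs no existence, uniqueness or persistence theorem and no Gronwall
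inequality.
\end{abstract}

\section{Introduction}

Kadomtsev and Petviashvili \cite{KP} extended the KdV equation to long waves which vary slowly
in a transverse direction. We are concerned with the smoothness of real solutions of the first of
their two models, the KP-I equation
\begin{equation}\label{kp}
(u_t+u_{xxx}+u_x+uu_x)_x-u_{yy}=0,\qquad (x,y)\in\R^2,\quad 0<t<T .
\end{equation}
The opposite sign in front of $u_{yy}$ gives KP-II. For the Cauchy problem, see Ukai \cite{Uk}
for the local theory, and Molinet, Saut and Tzvetkov \cite{MST}, Kenig \cite{Ke}, and Ionescu,
Kenig and Tataru \cite{IKT} for the global theory.

That the KdV flow turns decay on the right into smoothness goes back to Cohen \cite{Co}, Kato
\cite{Ka}, and Kruzhkov and Faminskii \cite{KF}. Craig, Kappeler and Strauss \cite{CKS} treated
general equations of KdV type by an induction which trades one power of $x$ for one derivative at
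each step, and Levandosky \cite{Le} carried this method over to KP-II. Related inductions of Isaza,
Linares and Ponce \cite{ILP1,ILP2} propagate one-sided regularity for KdV and KP-II.

For KP-I the $x$-component of the group velocity, $1-3\xi^2+\eta^2/\xi^2$, is unbounded in both
directions, and the weighted energy identity contains a term of the wrong sign. Levandosky,
Sep\'ulveda and Vera Villagr\'an \cite{LSV} showed that a finite gain of regularity survives. Our
purpose is to simplify their proof, which is the only one we know of. We first recall their
spaces and weights. An integral without limits is taken over $\R^2$, and $x_+=\max(x,0)$.

\medskip
\nd{\it Definition.} Let $\partial_x^{-1}$ be the Fourier multiplier $1/(i\xi)$. The space $X^1$
consists of the $u\in L^2(\R^2)$ for which $u_{xxx}$ and $\partial_x^{-1}u_{yy}$ lie in
$H^1(\R^2)$. For $u\in L^\infty([0,T];X^1)$ the equation is written, in the sense of
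distributions, as
\begin{equation}\label{kp2}
u_t+u_{xxx}+u_x+uu_x-\partial_x^{-1}u_{yy}=0 .
\end{equation}

\nd{\it Definition.} The class $W_{\sigma,i,k}$ consists of the smooth functions $f(x,t)$ on
$\R\times[0,T]$, positive for $t>0$, which are comparable to $t^ke^{\sigma x}$ for $x<-1$ and to
$t^kx^i$ for $x>1$, and for which $tf_t/f$ and all $\partial_x^rf/f$ are bounded.

\medskip
\nd{\bf Gain of Regularity Theorem} (\cite[Theorem 7.1]{LSV}). {\it Let $L\ge2$ be an integer and
let $T,\sigma>0$. Suppose that $u\in L^\infty([0,T];X^1)$ solves \eqref{kp2} and that
\begin{equation}\label{hyp}
\esssup_{0<t<T}\int\big[u^2+(\partial_y^Lu)^2+(1+x_+)^L(\partial_x^Lu)^2\big]<\infty .
\end{equation}
If $L+1\le|\alpha|\le2L-1$ and $2L-|\alpha|-\alpha_2\ge1$, then
\begin{equation}\label{goal}
\sup_{0\le t\le T}\int f_\alpha(\pa u)^2+\int_0^T\!\!\int g_\alpha(\pa u_x)^2<\infty
\end{equation}
for all $f_\alpha\in W_{\sigma,\,2L-|\alpha|-\alpha_2,\,|\alpha|-L}$ and
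$g_\alpha\in W_{\sigma,\,2L-|\alpha|-\alpha_2-1,\,|\alpha|-L}$. Here
$\pa=\partial_x^{\alpha_1}\partial_y^{\alpha_2}$.}

\medskip
\nd{\bf Remarks.}
\begin{enumerate}[(1)]
\item The hypotheses above are those in the introduction of \cite{LSV}. Theorem 7.1 there assumes
$u\in L^\infty([0,T];\mathcal Z_L)$, which means these hypotheses together with
$u\in L^\infty([0,T];H^L)$. Both versions are therefore covered.
\item Our estimates use the space $X^1$ only to know that $u$ and $\nabla u=(u_x,u_y)$ are
bounded; see Theorem 5.1.
\item Sections 3, 4 and 6 of \cite{LSV} construct solutions satisfying the hypotheses from
suitable initial data. Those results are separate from the theorem above, and we neither use nor
reprove them.
\end{enumerate}

We keep the outline of \cite{LSV}, which in turn follows \cite{Ka,CKS}. The weighted energy
identity, the powers of $x$ and $t$ attached to each derivative, and the induction in which one
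level controls the term of the wrong sign at the next are all taken from there. The simplification
comes from three changes.

First, \cite{LSV} justifies the estimates on smooth approximating solutions, which calls for
existence, uniqueness, persistence and continuous dependence. However, when the induction reaches
$\pa u$, the previous step has already placed $\pa u$ in a weighted space-time $L^2$ space. This is
enough to mollify the equation for $\pa u$ itself, using the commutator bound of Friedrichs
\cite{Fr}.

Second, the weighted bounds for mixed derivatives of order at most $L$ are obtained in \cite{LSV}
by propagating them along the flow. We deduce them from \eqref{hyp} at each fixed time. A
second-order inequality of this kind is applied to the initial data in \cite[Section 6]{LSV}.

Third, we choose weights which are monomials in two fixed functions. The case analysis of the
nonlinear terms in \cite[Sections 5 and 6]{LSV} then reduces to the embedding
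$W^{1,1}(\R^2)\subset L^2(\R^2)$ and a comparison of exponents. This is a bilinear form of
Ladyzhenskaya's inequality \cite{La}; weighted inequalities of that type are also used for the
Zakharov--Kuznetsov equation \cite{Fa}. Every error term is bounded by quantities already known,
so nothing has to be absorbed.

Section 2 contains the linear estimate, Section 3 the fixed-time inequality, and Section 4 the
bound for the nonlinear term. The induction is carried out in Section 5. Besides basic real
analysis, we use two textbook inequalities \cite[Chapters 4 and 5]{AF}:
\begin{gather}
\|G\|_{L^2(\R^2)}\le c\,\|G\|_{W^{1,1}(\R^2)},\label{sob}\\
\int_I\ell^{2a}|g^{(a)}|^2\,dx\le c_L\int_I\big(|g|^2+\ell^{2L}|g^{(L)}|^2\big)\,dx,
\qquad 0\le a\le L,\label{interval}
\end{gather}
the second for $g\in H^L(I)$, where $I$ is an interval of length $\ell$.

\medskip
\nd{\bf Choice of weight function.} Fix $L$, $T$ and $\sigma$; all constants may depend on them.
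Put $\kappa=\sigma/L$ and
\[
p(x)=1+\log(1+e^{\kappa x}),\qquad \theta(x,t)=\frac{t\,p'(x)}{p(x)^2}.
\]
Then $p\ge1$ and $0\le\theta\le\kappa T$. Moreover $p\approx1+x_+$ and
$p'\approx\min(1,e^{\kappa x})$, where $\approx$ means that the ratio lies between two positive
constants. For a multi-index $\mu=(\mu_1,\mu_2)$ let
\[
[\mu]=\mu_1+2\mu_2,\qquad \omega_\mu=p^{\mu_1}\theta^{(|\mu|-L)_+},\qquad
E_\mu(t)=\int\omega_\mu(\partial^\mu u)^2 .
\]
Any bound on $E_\mu$ is understood to include the statement that the distribution $\partial^\mu u$
lies in $L^2_{\rm loc}(\R^2\times(0,T))$. We write $e_1=(1,0)$ and $e_2=(0,1)$, and we call $\alpha$
{\it admissible} if
\[
|\alpha|\ge L\qquad\text{and}\qquad[\alpha]\le2L-1 .
\]
In that case $\alpha_1=2|\alpha|-[\alpha]\ge1$. The indices in the theorem are exactly the
admissible ones with $|\alpha|>L$.

\medskip
\nd{\bf Lemma 1.1.} {\it Let $\alpha$ be admissible and $f=\omega_\alpha$. Then, for $t>0$,}
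\begin{equation}\label{weights}
0<t^{-1}\omega_{\alpha+e_1}\le f_x\le Cf/p,\qquad |f_{xx}|+|f_{xxx}|\le Cf .
\end{equation}

\nd{\it Proof.} Let $k=|\alpha|-L\ge0$ and $i=\alpha_1-2k=2L-[\alpha]\ge1$. Then
\begin{equation}\label{explicit}
f=t^k(p')^kp^i,\qquad t^{-1}\omega_{\alpha+e_1}=\frac{p'}{p}\,f,\qquad
\frac{f_x}{f}=\frac{k\kappa}{1+e^{\kappa x}}+i\,\frac{p'}{p}.
\end{equation}
The last expression is at least $p'/p$. It is at most $(k+i)\kappa/p$, because
$p\le1+e^{\kappa x}$ and $p'\le\kappa$. Each of its derivatives is bounded, which gives the bounds
on $f_{xx}$ and $f_{xxx}$. \hfill$\square$

\section{Main Inequality}

We shall write the differentiated equation as a linear system in which $\partial_x^{-1}$ does not
appear. The following is Kato's smoothing estimate for weak solutions of that system.

\medskip
\nd{\bf Lemma 2.1.} {\it Let $f=\omega_\alpha$ with $\alpha$ admissible, and let $b(x,y,t)$ satisfy
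$|b|+|\nabla b|\le B$. Suppose that $v,w,F\in L^2_{\rm loc}(\R^2\times(0,T))$ satisfy
\begin{equation}\label{system}
v_t+v_{xxx}+(bv)_x-w_y=F,\qquad w_x=v_y
\end{equation}
in the sense of distributions, and that
\[
A:=\essliminf_{t\to0}\int fv^2+\int_0^T\!\!\int\Big[(f+f_t)v^2+\frac fp\,w^2+fF^2\Big]<\infty .
\]
Then $v_x\in L^2_{\rm loc}(\R^2\times(0,T))$ and, with $C$ depending on $B$,}
\begin{equation}\label{kato}
\esssup_{0<t<T}\int fv^2+\int_0^T\!\!\int f_xv_x^2\le CA .
\end{equation}

\nd{\it Proof.} Write $z=(x,y)$. Let $\psi_\ep(z)=\ep^{-2}\psi(z/\ep)$ for $0<\ep<1$, where $\psi$ is
smooth, supported in the unit disc and of integral one. Put $h^\ep=\psi_\ep*h$, with convolution in
$z$ only. Then $w^\ep_x=v^\ep_y$ and
\begin{equation}\label{moll}
v^\ep_t+v^\ep_{xxx}+bv^\ep_x-w^\ep_y=F^\ep+r_\ep,
\end{equation}
where
\[
r_\ep(z)=\int\partial_x\psi_\ep(z')\,\big[b(z)-b(z-z')\big]\,v(z-z')\,dz' .
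\]
Thus $|r_\ep|\le B\,K_\ep*|v|$, where $K_\ep=|z|\,|\partial_x\psi_\ep|$ has $L^1$ norm independent
of $\ep$.

The weights $f$ and $f/p$ have bounded logarithmic derivatives in $x$, so translations of length at
most one are uniformly bounded on the corresponding weighted $L^2$ spaces. By Minkowski's
inequality, for almost every $t$,
\begin{equation}\label{conv}
\begin{gathered}
\int f\big[(v^\ep)^2+\ep^2(v^\ep_x)^2+r_\ep^2\big]\le C\int fv^2,\\
\int\frac fp\,(w^\ep)^2\le C\int\frac fp\,w^2,\qquad \int f(F^\ep)^2\le C\int fF^2 .
\end{gathered}
\end{equation}

Take $\chi\in C_0^\infty(\R)$ equal to $1$ near $0$, and let $\rho=\chi(x/R)f$ with $R\ge1$. On every
set $\{|x|<R',\ \delta<t<T\}$ with $\delta>0$, the functions $v^\ep$ and $w^\ep$ are square
integrable together with all their spatial derivatives. By \eqref{moll}, so is $v^\ep_t$. We may
therefore multiply \eqref{moll} by $2\rho v^\ep$ and integrate by parts. The transverse term gives
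\[
-2\int\rho\,v^\ep w^\ep_y=2\int\rho\,w^\ep_xw^\ep=-\int\rho_x(w^\ep)^2,
\]
and we obtain, as distributions on $(0,T)$,
\begin{equation}\label{identity}
\begin{split}
\frac d{dt}\int\rho(v^\ep)^2+3\int\rho_x(v^\ep_x)^2
={}&\int\big[\rho_t+\rho_{xxx}+(b\rho)_x\big](v^\ep)^2\\
&+\int\rho_x(w^\ep)^2+2\int\rho\,v^\ep(F^\ep+r_\ep).
\end{split}
\end{equation}
Since $p\le CR$ on the support of $\rho$, Lemma 1.1 gives $|\rho_x|\le Cf/p$ and
$|\rho_{xxx}|\le Cf$ uniformly in $R$. Also $|\rho_t|\le Cf_t$, and $f_t=(|\alpha|-L)f/t$. By
\eqref{conv} and dominated convergence, each integral in \eqref{identity} converges in $L^1(0,T)$ as
$R\to\infty$. Hence \eqref{identity} holds with $\rho=f$, and its right-hand side then has
$L^1(0,T)$ norm at most $CA$, uniformly in $\ep$.

It follows that $\int f(v^\ep)^2$ agrees almost everywhere with an absolutely continuous function on
$[0,T]$. By \eqref{conv}, the value of this function at $0$ is at most
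$C\essliminf_{t\to0}\int fv^2\le CA$. Integration in time now gives \eqref{kato} for $v^\ep$. We let
$\ep\to0$, using Fatou's lemma for the first term and weak compactness in $L^2(f_x\,dz\,dt)$ for the
second. \hfill$\square$

\section{An interpolation estimate}

The next lemma bounds $E_\mu$ for all $|\mu|\le L$. It makes no use of the equation.

\medskip
\nd{\bf Lemma 3.1.} {\it Let $h$, $\partial_y^Lh$ and $p^{L/2}\partial_x^Lh$ belong to $L^2(\R^2)$.
Then, for $|\mu|\le L$,}
\[
\int p^{\mu_1}(\partial^\mu h)^2\le C\int\big[h^2+(\partial_y^Lh)^2+p^L(\partial_x^Lh)^2\big].
\]

\nd{\it Proof.} Let $g(x,\eta)$ be the Fourier transform of $h$ in $y$. For almost every $\eta$ we have
$g(\cdot,\eta)\in H^L(\R)$. Fix such an $\eta$ and let $N=1+\lfloor|\eta|\rfloor$. The points
\[
\dots,\,-3,\,-2,\,-1,\,0,\,1,\,4,\,9,\,16,\dots
\]
cut $\R$ into intervals, on each of which $\sqrt p$ is comparable to the length, with uniform
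constants. Divide each of them into $N$ equal parts. On a part of length $\ell$ we then have
$\ell^2\approx p/N^2$. Apply \eqref{interval} with $a=\mu_1$ on every part, sum, and multiply by
$N^{2L}$:
\[
\int_\R N^{2(L-\mu_1)}p^{\mu_1}|\partial_x^{\mu_1}g|^2\,dx
\le C\int_\R\big(N^{2L}|g|^2+p^L|\partial_x^Lg|^2\big)\,dx .
\]
Here $\eta^{2\mu_2}\le N^{2(L-\mu_1)}$ and $N^{2L}\le C(1+\eta^{2L})$. Integrate in $\eta$ and use
Plancherel's theorem. \hfill$\square$

\section{Estimate of the nonlinear term}

We now show that, apart from a transport term, $\pa(uu_x)$ is a source of the kind allowed in
Lemma 2.1.

\medskip
\nd{\bf Lemma 4.1.} {\it Let $L\ge2$, let $\alpha$ be admissible and put $n=|\alpha|$. Suppose that
$|\nabla u|^2\le K$ and
\begin{align}
\|E_\nu\|_{L^\infty(0,T)}&\le K\qquad\text{for }\ |\nu|\le n-1,\quad[\nu]\le2L-1,\label{known1}\\
\|E_\mu\|_{L^1(0,T)}&\le K\qquad\text{for }\ |\mu|\le n,\quad[\mu]\le2L.\label{known2}
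\end{align}
Then $\pa(uu_x)=(u\,\pa u)_x+R_\alpha$, where $\int_0^T\!\int\omega_\alpha R_\alpha^2\le CK^2$.}

\medskip
\nd{\it Proof.} For smooth $u$, Leibniz's rule expresses $R_\alpha$ as a fixed linear combination of
the products
\[
\partial^\beta u\,\partial^\gamma u,\qquad \beta+\gamma=\alpha+e_1,\quad1\le|\beta|\le|\gamma| .
\]
Note that $|\beta|+|\gamma|=n+1$ and $[\beta]+[\gamma]\le2L$. By \eqref{known2}, the factors $u$,
$\pa u$, $\partial^\beta u$ and $\partial^\gamma u$ all lie in $L^2_{\rm loc}$, so the formula extends
to our $u$ by mollification. It remains to estimate
$G=\omega_\alpha^{1/2}\,\partial^\beta u\,\partial^\gamma u$.

\medskip
\nd{\bf The case $|\beta|=1$.} Here $|\gamma|=n$ and $\gamma_1\ge\alpha_1$, so
$\omega_\alpha\le\omega_\gamma$. Hence $\int G^2\le KE_\gamma$, and \eqref{known2} applies.

\medskip
\nd{\bf The case $|\beta|\ge2$.} Here $|\beta|,|\gamma|\le n-1$ and $[\beta],[\gamma]\le2L-2$. Let
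$(\mu,\nu)$ run over the pairs $(\beta+e,\gamma)$ and $(\gamma+e,\beta)$ with $e\in\{0,e_1,e_2\}$.
Every such $\mu$ is covered by \eqref{known2}, and every such $\nu$ by \eqref{known1}. In particular
$\partial^\beta u,\partial^\gamma u\in H^1_{\rm loc}(\R^2)$ for almost every $t$. The product rule and
\eqref{weights} give
\[
|G|+|\nabla G|\le C\sum_{(\mu,\nu)}\omega_\alpha^{1/2}\,|\partial^\mu u|\,|\partial^\nu u| .
\]
Each pair satisfies
\[
\mu_1+\nu_1\ge\alpha_1,\qquad(|\mu|-L)_++(|\nu|-L)_+\le n-L .
\]
The second inequality is clear if one summand vanishes, since $|\mu|,|\nu|\le n$. Otherwise its left
side is at most $n+2-2L\le n-L$, because $L\ge2$. As $p\ge1$ and $\theta$ is bounded, we conclude
that $\omega_\alpha\le C\omega_\mu\omega_\nu$. By \eqref{sob} and the Cauchy--Schwarz inequality,
\[
\int G^2\le C\Big(\int|G|+|\nabla G|\Big)^2\le C\sum_{(\mu,\nu)}E_\mu E_\nu .
\]
By \eqref{known1} and \eqref{known2}, the time integral of the right side is at most $CK^2$.
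\hfill$\square$

\section{Main Theorem}

We prove the estimate for the weights $\omega_\alpha$ first, and then compare them with the classes
$W_{\sigma,i,k}$.

\medskip
\nd{\bf Theorem 5.1} (Main Theorem). {\it Let $L\ge2$, and let $u$ be a distributional solution of
\eqref{kp} such that, for almost every $t\in(0,T)$,
\begin{equation}\label{M}
\|u(t)\|_{W^{1,\infty}(\R^2)}
+\int\big[u^2+(\partial_y^Lu)^2+(1+x_+)^L(\partial_x^Lu)^2\big]\le M .
\end{equation}
Then for every admissible $\alpha$,
\begin{equation}\label{main}
\esssup_{0<t<T}E_\alpha(t)+\int_0^TE_{\alpha+e_1}(t)\,\frac{dt}t\le C,
\end{equation}
where $C$ depends only on $L$, $T$, $\sigma$ and $M$.}

\medskip
\nd{\it Proof.} We use induction on $n=|\alpha|\ge L$. Assume \eqref{main} for all admissible indices
of order less than $n$; for $n=L$ nothing is assumed.

We first check \eqref{known1} and \eqref{known2}. For indices of order at most $L$, both follow from
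Lemma 3.1. An index $\nu$ in \eqref{known1} with $|\nu|>L$ is admissible, so the induction hypothesis
covers it. If $\mu$ is an index in \eqref{known2} with $|\mu|>L$, then $\mu_1=2|\mu|-[\mu]>0$, and
$\mu-e_1$ is admissible of order less than $n$. Therefore
\begin{equation}\label{previous}
\int_0^TE_\mu(t)\,\frac{dt}t\le C\qquad\text{for }\ L<|\mu|\le n,\quad[\mu]\le2L,
\end{equation}
which gives the rest of \eqref{known2}. Thus Lemma 4.1 applies.

Since $\alpha_1\ge1$, we can apply $\partial^{\alpha-e_1}$ to \eqref{kp}. With
$\alpha'=\alpha-e_1+e_2$, the result is the system \eqref{system} for
\[
v=\pa u,\qquad w=\partial^{\alpha'}u,\qquad b=1+u,\qquad F=-R_\alpha .
\]
Take $f=\omega_\alpha$. Then $f_t=(n-L)f/t$ and $f/p=\omega_{\alpha'}$, so the quantity in Lemma 2.1 is
\[
A=\essliminf_{t\to0}E_\alpha+(n-L)\int_0^TE_\alpha\,\frac{dt}t
+\int_0^T(E_\alpha+E_{\alpha'})\,dt+\int_0^T\!\!\int\omega_\alpha R_\alpha^2 .
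\]
If $n=L$, the first term is bounded by Lemma 3.1 and the second is absent. If $n>L$, the second term
is bounded by \eqref{previous}; this forces the first to vanish, as $1/t$ is not integrable at $0$.
The third term is bounded by \eqref{known2}, because $|\alpha'|=n$ and $[\alpha']=[\alpha]+1\le2L$.
The fourth is bounded by Lemma 4.1.

Hence $A\le C$. Since $f_x\ge t^{-1}\omega_{\alpha+e_1}$, Lemma 2.1 yields \eqref{main}.
\hfill$\square$

\medskip
\nd{\it Proof of the Gain of Regularity Theorem.} Let $m=1+\xi^4+\eta^2$. Then $1/m$ is integrable on
$\R^2$, and the $X^1$ norm controls $u$, $u_{xxxx}$ and $u_{yy}$ in $L^2$. Consequently
\[
\|u\|_{W^{1,\infty}}\le C\|m^{1/2}\widehat u\|_{L^1}
\le C\|m^{-1/2}\|_{L^2}\|m\widehat u\|_{L^2}\le C\|u\|_{X^1}.
\]
With \eqref{hyp} this gives \eqref{M}. As \eqref{kp2} implies \eqref{kp}, Theorem 5.1 applies.

Let $\alpha$ be as in the theorem, $k=|\alpha|-L$ and $i=2L-|\alpha|-\alpha_2$. Since $k+1\le L$ and
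$\kappa=\sigma/L$, the function $\min(1,e^{\sigma x})\approx(p')^L$ is bounded by constant multiples
of both $(p')^k$ and $(p')^{k+1}$. By \eqref{explicit},
\[
f_\alpha\le Ct^k(p')^kp^i=C\omega_\alpha,\qquad
g_\alpha\le Ct^k(p')^{k+1}p^{i-1}=Ct^{-1}\omega_{\alpha+e_1}.
\]
(For $|x|\le1$ we use that $f_\alpha$ and $g_\alpha$ have bounded logarithmic derivatives in $x$.)
Thus \eqref{main} gives \eqref{goal} with an essential supremum in time.

Finally, \eqref{kp2} shows that $u_t\in L^\infty([0,T];L^2)$, so $u\in C([0,T];L^2)$. Any $t\in(0,T]$
is a limit of times at which $E_\alpha\le C$, and weak compactness in $L^2((p')^kp^i\,dx\,dy)$ gives
$E_\alpha(t)\le C$. At $t=0$ the weight $f_\alpha$ vanishes. This proves \eqref{goal}.
\hfill$\square$

\end{document}
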